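\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{The exit mass of super-Brownian motion: optimal rates and a necessary and sufficient condition for the one-dimensional limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hesse and Kyprianou showed that the mass of a super-Brownian motion exiting large concentric balls converges to the continuous-state branching process that describes level crossings in dimension one. We replace balls by the parallel sets of arbitrary compact sets, with arbitrary initial distributions. For every nonlinear branching mechanism, the same limit is obtained if and only if the sets, seen from a typical initial point, approach half-spaces. For linear mechanisms this is false.

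For convex bodies we bound the error in terms of the inradius alone, uniformly over all branching mechanisms and all values of the Laplace variable. For balls we find the optimal constant above the largest root of the mechanism. It equals $(d-1)/2$ when $d\geq3$.
\end{abstract}

\begin{keyword}
Super-Brownian motion \sep exit measures \sep continuous-state branching processes \sep parallel sets
\MSC 60J68 \sep 60J80 \sep 35J61
\end{keyword}
\end{frontmatter}

\section{Introduction and main results}

Let $X$ be a super-Brownian motion in $\R^d$, $d\geq1$, with law $\bP_\mu$ when started from $\mu$, and with branching mechanism
\[
\psi(\lambda)=-\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda x}-1+\lambda x)\,\Pi({\rm d}x).
\]
Here $\alpha\in\R$, $\beta\geq0$ and $\int(x\wedge x^2)\Pi({\rm d}x)<\infty$. We assume $\psi(\infty)=\infty$ and write $\lambda^*$ for the largest root of $\psi$. Thus $\lambda^*=0$ in the (sub)critical case $\alpha\leq0$. We call $\psi$ \emph{nonlinear} if $\beta>0$ or $\Pi\neq0$.

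For a bounded open set $D$, let $X_D$ be Dynkin's exit measure \cite{Dy1,Dy2}. Its total mass $\|X_D\|$ may be infinite in the supercritical case. For bounded Borel $g\geq0$ we have $\bE_\mu e^{-\la g,X_D\ra}=e^{-\la V_Dg,\mu\ra}$, where $v=V_Dg$ is a bounded non-negative solution of
\begin{equation}\label{mild}
v(x)=\E_x g(\xi_{\tau_D})-\E_x\int_0^{\tau_D}\psi(v(\xi_t))\dd t .
\end{equation}
Here $\xi$ is a Brownian motion and $\tau_D$ its exit time from $D$. In particular $\frac12\Delta v=\psi(v)$ in $D$. The Markov property states that, for $D\subset D'$ and given the exit measures from subsets of $D$, the measure $X_{D'}$ is distributed as under $\bP_{X_D}$.

Write $u(r,s,\theta)$ for the value of $V_{B(0,s)}\theta$ at radius $r\leq s$. Define $F$ and $U$ by
\[
F(\theta)=2\operatorname{sgn}(\theta-\lambda^*)\Big(\int_{\lambda^*}^\theta\psi\Big)^{1/2},\qquad
\partial_sU(s,\theta)=-F(U(s,\theta)),\quad U(0,\theta)=\theta .
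\]
Note that $FF'=2\psi$, so that $\frac12\partial_s^2U=\psi(U)$. The convex function $F$ is the branching mechanism of a continuous-state branching process (CSBP) $Z^\infty$. We start $Z^\infty$ from $1$, so that $E e^{-\theta Z_s^\infty}=e^{-U(s,\theta)}$. It is the mass with which a one-dimensional super-Brownian motion first crosses the level $s$; see \cite{KLMR,HK}. Our starting point is the following result.

\begin{theo*}[Hesse and Kyprianou \cite{HK}]
The mass exiting concentric balls is a time-inhomogeneous CSBP. Its branching mechanism $\Psi$ satisfies $\partial_ru(r,s,\theta)=\Psi(r,u(r,s,\theta))$. As $r\to\infty$, $\Psi(r,\cdot)\to F$ locally uniformly, and $u(r,r+s,\theta)\to U(s,\theta)$ for fixed $s$ and $\theta$.
\end{theo*}

This theorem gives no rate, it does not reach $\theta=\infty$, and its proof relies on radial symmetry. We remove these three restrictions. The principal result is Theorem \ref{T3}, which says exactly when $Z^\infty$ arises as the limit.

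We begin with balls. With $I_\nu$ the modified Bessel function, put
\[
C_d=\sup_{x>0}\,x\Big(1-\frac{I_{d/2}(x)}{I_{d/2-1}(x)}\Big).
\]
Then $C_1\approx0.28$, $C_2\approx0.61$, and $C_d=(d-1)/2$ for $d\geq3$.

\begin{theo}\label{T1}
(i) For every $\psi$, all $0<r\leq s$ and all $\theta>\lambda^*$,
\begin{gather}
0\leq F(\theta)-\Psi(r,\theta)\leq C_d\,\frac{\theta-\lambda^*}{r},\label{ball1}\\
1\leq\frac{u(r,s,\theta)-\lambda^*}{U(s-r,\theta)-\lambda^*}\leq\Big(\frac sr\Big)^{C_d}.\label{ball2}
\end{gather}
(ii) For each $\psi$ with $\alpha\neq0$, the constant $C_d$ is optimal in both bounds.\\
(iii) If $d\geq2$, then $\liminf_{r\to\infty}r|F(\theta)-\Psi(r,\theta)|>0$ for every $\psi$ and every positive $\theta\neq\lambda^*$.
\end{theo}

It was observed in \cite{HK} that Sheu's compact support condition \cite{Sheu} is Grey's condition $\int^\infty{\rm d}\theta/F(\theta)<\infty$ \cite{Grey} for $Z^\infty$. Letting $\theta\to\infty$ in (\ref{ball2}) explains the coincidence, because it compares the two extinction probabilities directly at every radius.

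For linear $\psi$, (\ref{ball1}) is an inequality for Bessel functions of the kind studied in \cite{Amos,RS}. Our proof extends the Riccati comparison used for such inequalities to the nonlinear equation. Curvature corrections for related boundary layers, with a fixed non-degenerate nonlinearity, are obtained in \cite{Lee} for balls and in \cite{SZ} for dilations of a smooth domain.

Now let $K$ be a non-empty closed set. Write $f_K=\operatorname{dist}(\cdot,K)$ and $K_s=\{f_K<s\}$. For compact $K$ and an initial probability measure on $K$, put
\[
Z^K_s=\|X_{K_s}\|\quad(s>0),\qquad Z_0^K=1 .
\]
Without symmetry there is no reason for $Z^K$ to be Markov. If $K$ is a convex body, let $\sigma_K$ be its normalised surface measure and set $u_K(s,\theta)=-\log\bE_{\sigma_K}e^{-\theta Z_s^K}$. Values at $\theta=0$ and $\theta=\infty$ are defined as limits.

\begin{theo}\label{T2}
There is a constant $C$, depending only on $d$, such that for every $\psi$, every convex body $K$ of inradius $\rho$, all $s>0$ and all $\theta\in[0,\infty]$,
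\[
|U(s,\theta)-\lambda^*|\leq|u_K(s,\theta)-\lambda^*|\leq\Big(1+\frac s\rho\Big)^{C}|U(s,\theta)-\lambda^*| .
\]
The numbers $u_K(s,\theta)$ and $U(s,\theta)$ lie on the same side of $\lambda^*$. For $\theta\geq\lambda^*$ one may take $C=2\max(d-1,1)$.
\end{theo}

For a ball, differentiation at $s=0$ gives $|F(\theta)-\Psi(r,\theta)|\leq C|\theta-\lambda^*|/r$, now also below $\lambda^*$. By Theorem \ref{T1}, $C$ cannot be smaller than $C_d$; we do not determine its optimal value. Estimates that depend on a convex set only through its inradius are familiar in spectral asymptotics, see \cite{FL}. We use the perimeter inequality of Larson \cite{La}.

Finally, let $K^n$ be arbitrary non-empty compact sets and let $\mu_n$ be a probability measure on $K^n$. We call $(K^n,\mu_n)$ \emph{asymptotically flat} if, for all $R,\eps>0$,
\[
\mu_n\Big\{x:\ \inf_{|\bn|=1}\ \sup_{|y|\leq R}\big|f_{K^n}(x+y)-(y\cdot\bn)^+\big|<\eps\Big\}\longrightarrow1 .
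\]

\begin{theo}\label{T3}
Consider $Z^{K^n}$ under $\bP_{\mu_n}$, with values in $[0,\infty]$.\\
(i) If $(K^n,\mu_n)$ is asymptotically flat, then the finite-dimensional distributions of $Z^{K^n}$ converge to those of $Z^\infty$.\\
(ii) Let $\psi$ be nonlinear. If the two-dimensional distributions converge to those of $Z^\infty$, then $(K^n,\mu_n)$ is asymptotically flat.\\
(iii) If the $K^n$ are convex, then (ii) holds for every $\psi$, and convergence of the one-dimensional distributions is enough.
\end{theo}

The difficulty in (ii) is that only a total mass is observed, so the effects of positive and negative curvature might cancel. For every linear mechanism $\psi(\lambda)=\kappa^2\lambda/2$ they can. In this case all masses are deterministic, and $Z_s^\infty=e^{-\kappa s}$. Let $m(s)$ be the average of $e^{\kappa s\bn_1}$ over the unit sphere. A unit mass at the centre of
\[
\{0\}\cup\{2S\leq|y|\leq2S+n\}
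\]
has exit mass $1/m(s)$ for $s\leq S$. For $s>S$ its exit mass tends to $0$ as $n\to\infty$. The function $e^{-\kappa s}m(s)$ decreases from $1$, so it is the tail of a law on $(0,\infty]$. Take $n$ widely separated sets of this form, with values of $S$ whose empirical law converges to that law, and let $\mu_n$ be uniform on the centres. Then $Z_s^{K^n}\to e^{-\kappa s}$ for all $s$, although the sequence is not asymptotically flat.

Characterisations of spheres and hyperplanes by parallel level surfaces are known for elliptic and parabolic equations \cite{MS,CMS}. They assume that a solution is constant on a whole hypersurface, whereas in (ii) we know only averages against one measure. A CSBP also arises when mass is stopped on shrinking spheres \cite{HMP}, and recent work on the compact support property is surveyed in \cite{ZZ}. We know of no earlier version of Theorem \ref{T3}.

\begin{cor}\label{C4}
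Let $K^n$ be convex bodies and $\mu_n=\sigma_{K^n}$. Then $Z^{K^n}$ converges to $Z^\infty$ in finite-dimensional distributions if and only if the inradius of $K^n$ tends to infinity. In that case c\`adl\`ag versions converge in the Skorokhod space $D([0,\infty),[0,\infty])$.
\end{cor}

Sections \ref{S2} and \ref{S3} prove Theorems \ref{T1} and \ref{T2}. Section \ref{S4} proves Theorem \ref{T3} and the corollary. The letters $c,C$ denote positive constants that may change from line to line.

\section{The optimal rate for balls - Proof of Theorem \ref{T1}}\label{S2}

\subsection{Comparison}

We need the standard comparison principle, in a form that requires no boundary regularity.

\begin{lem}\label{comp}
Let $D$ be bounded and open, and let $g$ be bounded with $\inf g>0$. Let $w\geq0$ be continuous on $\overline D$ and $C^2$ in $D$. If $\frac12\Delta w\geq\psi(w)$ in $D$ and $w\leq g$ on $\partial D$, then $w\leq V_Dg$. The same holds with these three inequalities reversed.
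\end{lem}

\begin{proof}
Call the subsolution $w_1$ and the supersolution $w_2$; one of them is $V_Dg$. By (\ref{mild}), the Feynman--Kac formula applies to $V_Dg$ with boundary values $g$. As $\psi$ is locally Lipschitz, $w_2\geq(\inf g)\E_xe^{-C\tau_D}\geq c$.

Suppose that $t=\sup w_1/w_2>1$. By convexity $tw_2$ is a supersolution. Hence $tw_2-w_1\geq(t-1)(\inf g)\E_xe^{-C\tau_D}\geq c$, contradicting the definition of $t$.
\end{proof}

The same proof gives uniqueness in (\ref{mild}) when $\inf g>0$. We record four consequences, for $\theta>0$.
\begin{itemize}
\item[(P1)] $V_Dg$ lies between $\min(\inf g,\lambda^*)$ and $\max(\sup g,\lambda^*)$.
\item[(P2)] If $D\subset D'$, then $V_{D'}\theta=V_DV_{D'}\theta$ lies between $V_D\theta$ and $\lambda^*$.
\item[(P3)] If $D$ is convex, then $V_D\theta(x)$ lies between $U(\operatorname{dist}(x,\partial D),\theta)$ and $\theta$. To see this, compare with the solution in a supporting half-space.
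\item[(P4)] The map $g\mapsto V_D(\lambda^*+g)-\lambda^*$ is the operator $V_D$ of the (sub)critical mechanism $\psi(\lambda^*+\cdot)$. The limiting mechanism of the latter is $F(\lambda^*+\cdot)$.
\end{itemize}

\subsection{Proof of Theorem \ref{T1}}

For (i) and (ii) we may assume $\lambda^*=0$, by (P4). The left inequality in (\ref{ball2}) is (P3). Differentiating it at $r=s$ gives the left inequality in (\ref{ball1}).

The increasing function $\mathcal I=I_{d/2}/I_{d/2-1}$ satisfies $\mathcal I(0)=0$ and
\[
\mathcal I'=1-\mathcal I^2-\frac{d-1}x\,\mathcal I,\qquad
\mathcal I(x)=1-\frac{d-1}{2x}+\frac{(d-1)(d-3)}{8x^2}+O(x^{-3}).
\]
We first construct a constant $\gamma\leq C_d$ and a non-decreasing Lipschitz function $g\geq(1-\gamma/x)^+$, with $g(0)=0$, such that wherever $g>0$
\begin{equation}\label{gineq}
g'\leq1-g^2-\frac{d-1}x\,g,\qquad xgg'\leq1-g^2 .
\end{equation}
The second inequality holds whenever $x(1-g)$ is non-decreasing. For $g=1-\gamma/x$ the first one reads
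\begin{equation}\label{lin}
x(2\gamma-d+1)\geq\gamma(\gamma+2-d).
\end{equation}
For $d\geq3$, take $\gamma=(d-1)/2$ and $g=(1-\gamma/x)^+$.

For $d\leq2$, the function $x(1-\mathcal I(x))$ exceeds its limit at infinity somewhere, so it has a first critical point $x_0$. Let $\gamma$ be its value there. Take $g=\mathcal I$ on $[0,x_0]$ and $g=1-\gamma/x$ afterwards. The two pieces are tangent, so (\ref{lin}) is an equality at $x_0$. Its right side is positive, so it holds for all $x\geq x_0$.

Now let $u=u(z,r,\theta)$ for $0\leq z\leq r$. Then $u''+\frac{d-1}zu'=FF'$, where $F$ and $F'$ are evaluated at $u$. Put $k=F/u$, $x=zk$ and $y=u'/F$. Convexity gives $F'\geq k$, and
\[
x'=k+x(F'-k)y,\qquad y'=F'(1-y^2)-\frac{d-1}z\,y .
\]
Where $w=g(x)-y$ is positive, we have
\begin{align*}
w'={}&k\Big[g'-1+g^2+\frac{d-1}xg\Big]+(F'-k)\big[xgg'-1+g^2\big]\\
&-w\Big[xg'(F'-k)+F'(g+y)+\frac{d-1}z\Big]\leq0 .
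\end{align*}
As $w(0)=0$, it follows that $y\geq1-\gamma/x$. At $z=r$ this is (\ref{ball1}) with constant $\gamma$. For linear $\psi$ we have $y=\mathcal I(x)$, so in fact $\gamma=C_d$.

Next put $w(z)=(z/s)^{C_d}u(z,s,\theta)$. By (\ref{ball1}) and convexity,
\[
w'\geq(z/s)^{C_d}F(u(z,s,\theta))\geq F(w),\qquad w(s)=\theta .
\]
Hence $w(r)\leq U(s-r,\theta)$, which completes (i).

If $\alpha\neq0$, then $\kappa^2=2\psi'(\lambda^*)>0$. As $\theta\downarrow\lambda^*$ the equation linearises, and
\[
r\,\frac{F(\theta)-\Psi(r,\theta)}{\theta-\lambda^*}\longrightarrow\kappa r\,(1-\mathcal I(\kappa r)).
\]
So $C_d$ is optimal in (\ref{ball1}). It is also optimal in (\ref{ball2}), whose derivative at $r=s$ is (\ref{ball1}). This proves (ii).

For (iii), with $\lambda^*$ arbitrary, use $(F(u)^2-u'^2)'=2(d-1)u'^2/z$ and $u'(0)=0$. For $r>1$, the Cauchy--Schwarz inequality gives
\[
F(\theta)^2-\Psi(r,\theta)^2\geq\frac{2(d-1)}r\big(\theta-u(r-1,r,\theta)\big)^2 .
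\]
Since $u(r-1,r,\theta)\to U(1,\theta)\neq\theta$, the claim follows.\qed

\section{Convex bodies - Proof of Theorem \ref{T2}}\label{S3}

By passing to limits, it suffices to treat $0<\theta<\infty$ with $\theta\neq\lambda^*$. Put $D=K_s$, $\ell=\operatorname{dist}(\cdot,\partial D)$, $u=V_D\theta$ and $U(t)=U(t,\theta)$. Then $\{\ell=s\}=\partial K$, and the lower bound is (P3). Define
\[
w=|u-U(\ell)|,\qquad M(t)=\int_{\{\ell=t\}}w\dd\mathcal H^{d-1},
\]
and let $A(t)$ be the perimeter of $\{\ell>t\}$. We must bound $M(s)/A(s)$.

\subsection{Test functions of the distance to the boundary}

The function $\ell$ is concave and $|\nabla\ell|=1$ a.e. Hence $\nu=-\Delta\ell$ is a non-negative measure on $D$. By the coarea formula, its image under $\ell$ is $|{\rm d}A|=-{\rm d}A$.

Suppose $B(0,\rho)\subset K$. Then $K_s\subset(1+s/\rho)K$, and $(1-t/\rho)K+B(0,t)\subset K$ for $t<\rho$. Perimeter is monotone on convex sets, so, as in \cite{La},
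\begin{equation}\label{per0}
A(0)\leq(1+s/\rho)^{d-1}A(s),\qquad A(a+t)\geq(1-d't/\rho)A(a)
\end{equation}
for $a\in\{0,s\}$ and $t\geq0$, where $d'=\max(d-1,1)$. Consequently, for non-increasing $\varphi\geq0$,
\begin{equation}\label{per}
\int_{(a,\infty)}\varphi\,|{\rm d}A|\leq\frac{d'A(a)}\rho\int_a^\infty\varphi\dd t .
\end{equation}

\begin{lem}\label{test}
Suppose that $-\Delta w+q(\ell)w\leq g(\ell)\nu$ in the sense of distributions, where $q$ and $g\geq0$ are bounded and continuous. Let $\chi\geq0$ be non-decreasing and Lipschitz, with $\cL\chi:=-\chi''+q\chi\geq\delta_s$ on $(0,\infty)$. Then $M(s)\leq\int\chi g\,|{\rm d}A|$.
\end{lem}

\begin{proof}
First take any smooth non-decreasing $\chi$ that vanishes near $0$, and test against $\chi(\ell)$. We have
\[
\int\nabla w\cdot\nabla\chi(\ell)=\int w\chi'(\ell)\dd\nu-\int w\chi''(\ell),
\]
and the first term on the right is non-negative. Therefore $\int M\,\cL\chi\dd t\leq\int\chi g\,|{\rm d}A|$.

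For $\chi$ as in the statement, apply this to mollifications of $\min(\chi,N(t-\eps)^+)$. The function $M$ is bounded, is continuous on $[0,s+\rho)$, and vanishes at $0$. The kink at $\eps$ costs $NM(\eps)$, which vanishes as $\eps\downarrow0$. Apart from this kink, $\cL$ of the minimum is bounded below near $0$, uniformly in $N$. The minimum equals $\chi$ outside an interval that shrinks to $0$ as $N\to\infty$. The claim follows.
\end{proof}

\subsection{The case $\theta>\lambda^*$}

Assume $\lambda^*=0$ by (P4), and put $\varphi=F(U)=-U'$. Then $\Delta U(\ell)=2\psi(U)+\varphi\nu$. By convexity of $\psi$,
\[
-\Delta w+2\psi'(U)w\leq\varphi\,\nu .
\]
Both $\varphi$ and $\zeta(t)=\varphi(t)\int_0^t\varphi^{-2}$ solve $y''=2\psi'(U)y$. In particular $\zeta$ is convex and increasing. So $\chi(t)=\zeta(t\wedge s)/\zeta'(s)$ satisfies the hypotheses of Lemma \ref{test}, and $\chi(s)\leq s$.

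Since $F'$ is non-decreasing,
\[
\int_0^t\varphi^{-2}=\int_{U(t)}^\theta F^{-3}\leq\frac1{2F'(U(t))\varphi(t)^2}.
\]
This gives $\varphi\zeta'=1-F'(U)\varphi^2\int_0^t\varphi^{-2}\geq\frac12$. It also gives, for $t\leq s$,
\[
\varphi(t)\zeta(t)\leq\frac1{2F'(U(s))}\leq\frac{U(s)}{2\varphi(s)} .
\]
Thus $\chi\varphi\leq U(s)$ on $[0,s]$. By Lemma \ref{test}, (\ref{per}) and $\int_s^\infty\varphi=U(s)$,
\[
M(s)\leq U(s)\Big[A(0)-A(s)+\frac{d's}\rho A(s)\Big].
\]
With (\ref{per0}) we obtain $u_K/U(s)\leq(1+s/\rho)^{d-1}+d's/\rho\leq(1+s/\rho)^{2d'}$.

\subsection{The case $\theta<\lambda^*$}

Rescale mass and space so that $\lambda^*=1$ and $2\psi'(1)=1$. All constants below depend only on $d$. The function $m(a)=-2\psi(a)/a$ is convex, with $m(1)=0$ and $m'(1)=-1$. This and the convexity of $\psi$ give, for $0<a\leq a'\leq1$,
\[
m(a)-m(a')\geq a'-a,\qquad 1-a\leq m(a)\leq(1-a)/a .
\]
Put $Y=1-U$. From $U'^2=2\int_U^1am(a)\dd a$ we get
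\begin{equation}\label{Y}
Y/\sqrt3\leq-Y'\leq Y .
\end{equation}

Let $b(t)=u(0,t,\theta)$. Then $b\geq\theta$, and $u\geq b(\ell)$ by (P2). Let $R_0$ be the radius of the ball whose principal Dirichlet eigenvalue for $-\Delta$ is $\frac12$. The eigenfunction with maximum $\frac12$ is a subsolution, so $b\geq\frac12$ on $[R_0,\infty)$.

In a ball of radius $t$, the function $v=1-V_{B(0,t)}\theta$ therefore satisfies $\Delta v\geq v/2$ on $B(0,t-R_0)$. Comparison with a multiple of $\sum_i\cosh(x_i/\sqrt2)$ gives $1-b(t)\leq Ce^{-ct}$.

Here $w=U(\ell)-u$ and $\Delta w=-m(U)w+u(m(u)-m(U))-U'\nu$. Hence
\[
-\Delta w+(b-m(U))w\leq Y\nu .
\]
We apply Lemma \ref{test} with $q=b-m(U)$, noting that $U''=-m(U)U$. Choose $R\geq1$ and $c_0\in(0,\frac12]$ such that
\[
1-b+2U'/U\leq\tfrac12e^{-c_0(t-R)}\qquad\text{for }t\geq R .
\]

Suppose first that $s\geq R+1$. Let $p=1-e^{-c_0(t-R)}$ on $[R,s]$ and $p=0$ elsewhere, and put $\chi(t)=U(t)\exp(-\int_t^\infty p)$. On $(R,s)$ we have $p'+p^2\leq1-\frac12(1-p)\leq b-2U'/U$. So
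\[
\cL\chi=\chi\,(b-p'-p^2-2pU'/U)\geq U(s)p(s)\delta_s\geq c\,\delta_s .
\]
For $t\leq s$ we have $\chi(t)\leq Ce^{t-s}$, so $\chi Y\leq CY(s)$ by (\ref{Y}). For $t>s$ we have $\chi Y\leq Y(s)e^{-(t-s)/\sqrt3}$. Since $s\geq1$, Lemma \ref{test} with (\ref{per0}) and (\ref{per}) gives
\begin{equation}\label{big}
M(s)\leq CY(s)A(s)\big[(1+s/\rho)^{d-1}-1+s/\rho\big].
\end{equation}

Suppose next that $s\leq R+1$. Put $Y_0=e^{-R_0}/2$. If $Y(t)\leq Y_0$, then by (\ref{Y}) either $t\geq R_0$ or $\theta\geq\frac12$; in both cases $b(t)\geq\frac12$. Let $k=6/Y_0$ and
\[
\Phi(a)=Na+1-e^{ka}-\frac3{Y_0}a\log a .
\]
For large $N$ this function is increasing on $[0,1]$, and $\Phi(0)=0$. Using $m(U)\leq Y/U$ and $U'^2\geq Y^2/3$, we find
\begin{align*}
\cL[\Phi(U)]&=-\Phi''U'^2-m(U)(\Phi-U\Phi')+b\Phi\\
&\geq\frac{Y^2}{Y_0U}+kYe^{kU}\Big(\frac{kY}3-1\Big)-\frac{3Y}{Y_0}+b\Phi .
\end{align*}
Where $Y\geq Y_0$, this is at least $Y/U\geq m(U)$. Where $Y\leq Y_0$, it is at least $N/4-C$, which exceeds $m(U)$ once $N=N(d)$ is large.

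It follows that $\chi=t\wedge s+s\Phi(U)$ satisfies $\cL\chi\geq\delta_s$ and $\chi\leq Cs$. Also $Y(t)\leq CY(s)e^{-t/\sqrt3}$. Lemma \ref{test} and (\ref{per}) with $a=0$ give
\begin{equation}\label{small}
M(s)\leq CY(s)A(s)\,(s/\rho)(1+s/\rho)^{d-1}.
\end{equation}
Since $1-u_K=Y(s)+M(s)/A(s)$, the theorem follows from (\ref{big}), (\ref{small}) and Bernoulli's inequality.\qed

\section{Characterising the limit - Proof of Theorem \ref{T3} and Corollary \ref{C4}}\label{S4}

Give the closed sets containing $0$ the topology of locally uniform convergence of distance functions. This space is compact and metrisable. Let $\bm_n$ be the law of $K^n-x$ when $x$ has law $\mu_n$. Asymptotic flatness means that every subsequential weak limit of $\bm_n$ is carried by the half-spaces $\{y\cdot\bn\leq0\}$.

\subsection{Proof of Theorem \ref{T3} (i)}

Fix $0<s_1<\dots<s_k$ and $\theta_1,\dots,\theta_k>0$. By the Markov property,
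\[
\bE_\mu e^{-\sum\theta_iZ^K_{s_i}}=e^{-\la v_1,\mu\ra},\qquad v_{k+1}=0,\quad v_i=V_{K_{s_i}}(\theta_i+v_{i+1}).
\]
These functions are bounded uniformly in $K$. Put $c_k=\theta_k$ and $c_i=\theta_i+U(s_{i+1}-s_i,c_{i+1})$. By bounded convergence, it suffices to prove the following claim. Along any sequence of compact sets converging to $\{y\cdot\bn\leq0\}$,
\[
v_i(y)\to U(s_i-y\cdot\bn,c_i)\quad\text{locally uniformly on }\{y\cdot\bn<s_i\}.
\]

We use backward induction on $i$. By interior estimates, any subsequence has a further subsequence converging to a bounded solution $v$ in this half-space. A Brownian motion started near the boundary hyperplane leaves $K_{s_i}$ quickly and near its starting point, with high probability, uniformly far along the sequence. So (\ref{mild}) and the induction hypothesis show that $v$ has boundary value $c_i$.

Write $U$ for $U(s_i-y\cdot\bn,c_i)$. If $\lambda^*=0$, then $|v-U|$ is bounded and subharmonic and vanishes on the boundary. Hence $v=U$.

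If $\lambda^*>0$, then $v$ and $U$ are bounded away from zero. For every $\theta>0$, (P1) and Theorem \ref{T2} give
\[
|u(0,2R,\theta)-\lambda^*|\leq2^C|U(R,\theta)-\lambda^*|\to0\qquad(R\to\infty).
\]
Comparison with balls then shows that $v\to\lambda^*$ uniformly as $y\cdot\bn\to-\infty$. The function $q=v/U-1$ satisfies
\[
\operatorname{div}(U^2\nabla q)=2vU\big(\psi(v)/v-\psi(U)/U\big),
\]
and the right side has the sign of $q$. Thus $|q|$ is a bounded subsolution of $\Delta+2\nabla\log U\cdot\nabla$, an operator with bounded drift. The maximum principle in slabs gives $q=0$.\qed

\subsection{Convex limits - Proof of Theorem \ref{T3} (iii)}

By (P4), convergence of the one- or two-dimensional distributions for $\psi$ implies the same for $\psi(\lambda^*+\cdot)$. So in proving (ii) and (iii) we assume that $\psi$ is (sub)critical. We also pass to a subsequence along which $\bm_n\to\bm$. Limits of convex sets are convex, so (iii) follows from the next lemma.

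\begin{lem}\label{convex}
If the one-dimensional distributions converge and $\bm$ is carried by convex sets, then $\bm$ is carried by the half-spaces $\{y\cdot\bn\leq0\}$.
\end{lem}

\begin{proof}
The hypothesis says that $\int V_{K_s}1(0)\,\bm_n({\rm d}K)\to U(s,1)$. The integrand is at most $1$. On the open set $\{K:\overline B(0,r)\subset K_s\}$ it is at most $u(0,r,1)<1$. Hence
\[
(1-u(0,r,1))\,\bm\big(\overline B(0,r)\subset K\big)\leq1-U(s,1).
\]
Letting $s\downarrow0$ shows that $0\in\partial K$ for $\bm$-almost every $K$.

Let $K$ be convex with $0\in K\subset\{y\cdot\bn\leq0\}$, and let compact sets $K^j$ converge to $K$. Fix $\eps\in(0,1)$ and $R>0$. For large $j$ we have $K^j_1\cap B(0,R)\subset\{y\cdot\bn<1+\eps\}$. On the former set,
\[
w=V_{K^j_1}1-U(1+\eps-y\cdot\bn,1)
\]
solves $\frac12\Delta w=qw$ with $0\leq q\leq\psi'(1)$. At the exit point, $w\geq0$ unless the path leaves through $\partial B(0,R)$. That event has probability tending to $0$ as $R\to\infty$, uniformly in large $j$. The Feynman--Kac formula gives $\liminf_jV_{K^j_1}1(0)\geq U(1,1)$.

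If $K$ is not the whole half-space, then by convexity $\{y\cdot\bn<1-2a\}\setminus\overline{K_1}$ contains a closed ball, for some $a>0$. With positive probability the path reaches this ball before time $1$, while staying in a fixed bounded part of $\{y\cdot\bn<1-a\}$. On this event $w\geq1-U(a,1)>0$ at the exit point. So the inequality above is strict, and Fatou's lemma finishes the proof.
\end{proof}

\subsection{A local consequence of convergence}

From now on $\psi$ is nonlinear and the two-dimensional distributions converge. By Lemma \ref{convex}, it remains to prove that $\bm$ is carried by convex sets.

The idea is as follows. Convergence bounds an exponential moment of the discrepancy between $V_{K_{s+h}}\theta$ and its flat counterpart. Nonlinear branching can pile up mass at any accessible place, so this bound must also hold locally. Near a point with two nearest points in $K$, it fails.

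For compact $K$ and $s,h,\theta>0$, put $\phi=U(h,\theta)-V_{K_{s+h}}\theta$ and $v=V_{K_s}1\in[0,1]$. With $\tau=\tau_{K_s}$, define
\[
H_K(y)=\E_y\Big[\phi(\xi_\tau)\exp\Big(-\int_0^\tau\psi'(v(\xi_t))\dd t\Big)\Big].
\]
Differentiating the Laplace functional gives
\begin{equation}\label{tilt}
\bE_\eta\big[\la\phi,X_{K_s}\ra e^{-\|X_{K_s}\|}\big]=e^{-\la v,\eta\ra}\la H_K,\eta\ra .
\end{equation}

\begin{lem}\label{local}
Let $\cT$ be a bounded connected open set containing $0$, and let $B$ be an open ball with $\overline B\subset\cT\setminus\{0\}$. Let $L>0$ be such that $\phi\geq-L$ on $\partial K_s$ for all compact $K$. Then
\[
\limsup_{n\to\infty}\int\mathbf 1_{\{\overline\cT\subset K_s\}}\Big(\min_{\overline B}H_K-L\Big)^+\bm_n({\rm d}K)\leq C(\psi,\cT,B).
\]
The constant does not depend on $s,h,\theta$ or $L$.
\end{lem}

\begin{proof}
\emph{Step 1.} Work under $\bP_{\mu_n}$ with $K=K^n$. Write $Z=Z^K$ and $\Xi=\la\phi,X_{K_s}\ra$. Let $\gamma:[0,\infty)\to[0,1]$ be continuous with compact support. The Markov properties of $X$ and of $Z^\infty$ give
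\[
\bE\big[e^\Xi\gamma(Z_s)\big]=\bE\big[e^{-\theta Z_{s+h}+U(h,\theta)Z_s}\gamma(Z_s)\big]\longrightarrow E\gamma(Z_s^\infty)\leq1 .
\]
We have $\Xi^+\leq e^\Xi$ and $\Xi^+\leq U(h,\theta)Z_s$. Taking $\gamma=1$ on longer and longer intervals yields
\begin{equation}\label{step1}
\limsup_n\bE\big[\Xi^+e^{-Z_s}\big]\leq1 .
\end{equation}

\emph{Step 2.} The random measure $X_{K_s}$ is infinitely divisible. It is therefore the sum of a deterministic measure and of the points $\omega_i$ of a Poisson process \cite[Chapter 3]{Ka}. By the branching property, the intensity is $\int\mu_n({\rm d}x)\mathbb N_x$, where $\mathbb N_x$ is the L\'evy measure under $\bP_{\delta_x}$. Since $\phi\geq-L$,
\[
\Xi^+\geq\sum_i(\la\phi,\omega_i\ra-2L)^+\mathbf 1_{\{Z_s-\|\omega_i\|\leq2\}} .
\]
Indeed, if the sum has a non-zero term, then the mass that belongs to none of the contributing $\omega_i$ is at most $2$.

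Put $G(\omega)=(\la\phi,\omega\ra-2L)^+e^{-\|\omega\|}$. Mecke's formula and $\bE Z_s\leq1$ give
\begin{equation}\label{step2}
\bE\big[\Xi^+e^{-Z_s}\big]\geq\tfrac12e^{-2}\int\mu_n({\rm d}x)\,\mathbb N_x[G].
\end{equation}
The function $G$ is a bounded continuous function of $(\|\omega\|,\la\phi,\omega\ra)$ on the range of this vector, and it vanishes near the origin. Hence $\mathbb N_x[G]=\lim_{a\downarrow0}a^{-1}\bE_{a\delta_x}G(X_{K_s})$; see \cite[Corollary 8.9]{Sato}.

\emph{Step 3.} Translate $x$ to $0$, and suppose that $\overline\cT\subset K_s$ and $H_*:=\min_{\overline B}H_K\geq L$. Let $B'$ be concentric with $B$, with half its radius. Under $\bP_{a\delta_0}$ let $\eta=X_{\cT\setminus\overline{B'}}$. Given $\eta$, let $\eta'$ be distributed as $X_B$ under $\bP_\eta$. Then $\eta'$ is carried by $\partial B\cup\partial\cT$. Using the Markov property twice, (\ref{tilt}) and $H_K\geq-L$, we get
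\begin{equation}\label{step3}
\bE_{a\delta_0}G(X_{K_s})\geq H_*\,\bE\Big[e^{-\|\eta'\|}\big(\eta'(\partial B)-\eta'(\partial\cT)-2\big)^+\Big].
\end{equation}
The last expectation depends only on $a,\psi,\cT$ and $B$. We show that it is at least $ca$ for small $a$.

Let $D$ be bounded and open, and let $E\subset\partial D$ have positive harmonic measure from $y\in D$. Put $w=V_D\mathbf 1_E$. Nonlinearity gives $\psi(\lambda)/\lambda>\psi'(0)$ for $\lambda>0$. Therefore
\[
w(y)=\E_y\Big[\mathbf 1_E(\xi_{\tau_D})e^{-\int_0^{\tau_D}(\psi(w)/w)(\xi_t)\dd t}\Big]
<\E_y\big[\mathbf 1_E(\xi_{\tau_D})e^{-\psi'(0)\tau_D}\big]=\bE_{\delta_y}X_D(E).
\]
So $X_D(E)$ is not deterministic, and its L\'evy measure is non-zero.

Apply this first to $\eta(\partial B')$. For some $c_1>0$ and all small $a$, the event $\{\eta(\partial B')>c_1,\ \|\eta\|<1/c_1\}$ has probability at least $ca$.

Apply it next to $\eta'(\partial B)$. By rotational symmetry, its conditional L\'evy measure is $\eta(\partial B')$ times a fixed non-zero measure. On the event just described, it therefore exceeds $1/c_1+3$ with conditional probability at least $c$. Its conditional mean is at most $1/c_1$, so it lies in $[1/c_1+3,C]$ with conditional probability at least $c/2$. Since $\eta'(\partial\cT)=\eta(\partial\cT)<1/c_1$, the claim follows.

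Thus (\ref{step3}) gives $\mathbb N_0[G]\geq cH_*$. Combine this with (\ref{step1}) and (\ref{step2}).
\end{proof}

\subsection{The geometry of non-convex sets}

For closed $K$ and $f=f_K$, the function $f^2-|x|^2$ is concave, and $|\nabla f|=1$ a.e. outside $K$. Hence
\[
\nu_K=\frac{d-1}f\dd x-\Delta f
\]
is a non-negative Radon measure on $K^c$. If $K^j\to K$, then $\nu_{K^j}\to\nu_K$ vaguely on $K^c$. Call $y$ a \emph{kink} if it has at least two nearest points in $K$.

\begin{lem}\label{kink}
Let $K\ni0$ be closed and non-convex. There are a kink $y$, a number $s_1<f(y)$ and a closed set $J\subset K$ with the following properties. Every point of $J$ is joined to $0$ by a path on which $f\leq s_1$. The set $E=\{f_J=f\}$ contains $y$, and
\[
\limsup_{r\downarrow0}r^{-d}\nu_K(E\cap B(y,r))=\infty .
\]
\end{lem}

\begin{proof}
At any kink $y$ there are distinct unit vectors $\bn,\bn'$ such that
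\[
f(y+x)\leq f(y)+\min(\bn\cdot x,\bn'\cdot x)+O(|x|^2).
\]
So the mean of $f$ on $\partial B(y,r)$ is at most $f(y)-cr$ for small $r$. By the mean value formula, $f(y)$ minus this mean is at most $C\int_0^rt^{1-d}\nu_K(B(y,t))\dd t$. Hence
\begin{equation}\label{dens}
\limsup_{r\downarrow0}r^{1-d}\nu_K(B(y,r))>0 .
\end{equation}

For $s_1>0$, let $J$ consist of the points joined to $0$ by a finite chain in $K$ with steps of length at most $2s_1$. Both $J$ and $K\setminus J$ are closed, and $f\leq s_1$ on the polygonal path through such a chain.

Suppose that $J=K$ for all $s_1$. By Motzkin's theorem \cite[Section 1.2]{Sch}, a closed non-convex set has a kink $y$. Take $s_1<f(y)$ and use (\ref{dens}).

Otherwise fix $s_1$ with $J\neq K$, and let $S=\{f_J=f_{K\setminus J}\}\subset E$. Every point of $S$ is a kink at which $f>s_1$. In particular $S$ is Lebesgue-null. Its complement is a disjoint union of two non-empty open sets, so $\mathcal H^{d-1}(S)>0$.

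A Radon measure whose upper $(d-1)$-density is positive on a Borel set of positive $\mathcal H^{d-1}$-measure charges that set \cite[Theorem 2.56]{AFP}. So (\ref{dens}) gives $\nu_K(S)>0$. The restriction of $\nu_K$ to $S$ is then singular and non-zero, and it has infinite Lebesgue density at some $y\in S$.
\end{proof}

\subsection{Proof of Theorem \ref{T3} (ii) when $\psi'(\infty)=\infty$}

Take $h=\theta/F(\theta)$ with $\theta$ large. As $\theta\to\infty$ we have $h\to0$, and $h\theta\to\infty$ because $\psi(\theta)=O(\theta^2)$. Concavity of $\psi'$ gives $F(\theta)^2\geq\frac23\theta^2\psi'(\theta)$, that is,
\begin{equation}\label{kill}
2\psi'(\theta)\leq3h^{-2}.
\end{equation}
Convexity of $F$ gives $U(h,\theta)\geq\theta/e$. Since $\psi(\lambda)/\lambda^2$ is non-increasing, $F(\theta/e)\geq e^{-3/2}F(\theta)$.

Fix $z\in\R^d$ and $r,s_0>0$ with $r<s_0/100$ and $r^2\psi'(1)<1$. Let $B=B(z,r)$, and let $\cT$ be as in Lemma \ref{local}. Take $s\in I=(s_0-3r,s_0+3r)$ and $\theta$ so large that $h$ is much smaller than $r$. The constants in Steps 1 and 2 depend only on $d$.

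\emph{Step 1: a lower bound for $\phi$.} Put $\bar u(t)=u(t,s+h,\theta)$. Theorem \ref{T1} gives, for large $\theta$,
\begin{equation}\label{ubar}
\bar u(s)-U(h,\theta)\leq L:=Ch\theta/s_0,\qquad \bar u'\geq\frac\theta{5h}\ \text{ on }[s,s+h].
\end{equation}
Let $K$ be compact and $f=f_K$. Applying (P2) to balls centred at nearest points shows that $W=\bar u(f)-V_{K_{s+h}}\theta\geq0$ on $K_{s+h}$. On $\partial K_s$ we have $\phi\geq W-L$.

On $\{0<f<s+h\}$ we have $\Delta\bar u(f)=2\psi(\bar u(f))-\bar u'(f)\nu_K$. So by (\ref{kill}),
\[
-\Delta W+3h^{-2}W\geq\bar u'(f)\,\nu_K .
\]
Let $\Gamma$ be the Green function of $-\Delta+3h^{-2}$ on this open set. Then
\begin{equation}\label{green}
W\geq\int\Gamma(\cdot,x)\,\bar u'(f(x))\,\nu_K({\rm d}x).
\end{equation}

\emph{Step 2: a lower bound for $H_K$.} For any closed $K$, let $\cA_s(K)$ be the set of $x$ such that $|x-z|<15r$, $f(x)>s+h/8$, and for some $p\in K$
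\[
|x-p|<s+5h/8,\qquad|z-p|<|x-p|-6r .
\]
We claim that for compact $K$, $x\in\cA_s(K)$ and $y\in\overline B$,
\begin{equation}\label{kernel}
\E_y\big[e^{-\psi'(1)\tau}\,\Gamma(\xi_\tau,x)\big]\geq c\,h\,r^{1-d}.
\end{equation}

Let $\bn=(x-p)/|x-p|$ and $x'=x-2h\bn$. The ball $B^\circ=B(p+(s-r)\bn,r)$ lies in $B(p,s)\subset K_s$. The point $x'$ lies in $B^\circ$, at distance between $11h/8$ and $15h/8$ from its boundary.

Consider Brownian motion from $y$, killed at rate $\psi'(1)<r^{-2}$. The segment from $y$ to the centre of $B^\circ$ has length at most $20r$ and stays at distance at least $r$ from $\partial B(p,s)$. So the path reaches the concentric ball of radius $r/2$ before leaving $B(p,s)$ with probability at least $c$. By the Green function estimate for a ball, it then hits $B(x',h/16)$ before leaving $B^\circ$ with probability at least $c(h/r)^{d-1}$.

Let $\mathcal S$ be the $h/8$-neighbourhood of the segment $[x',x]$. By scaling, with probability at least $c$ the path next reaches $B(x,h/16)$ without leaving $\mathcal S$. As $f>s$ on that ball, we then have $\xi_\tau\in\mathcal S$. The $h/4$-neighbourhood of $[x',x]$ lies in $\{0<f<s+h\}$. Domain monotonicity and scaling therefore give $\Gamma(\cdot,x)\geq ch^{2-d}$ on $\mathcal S$. This proves (\ref{kernel}).

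Combining (\ref{ubar}), (\ref{green}) and (\ref{kernel}), and using $0\leq\psi'(v)\leq\psi'(1)$, we obtain
\[
\min_{\overline B}H_K\geq c\,\theta r^{1-d}\nu_K(\cA_s(K))-L .
\]
The conditions defining $\cA_s(K)$ are open in $(s,K,x)$. Hence
\[
\Phi_s(K)=\mathbf 1_{\{\overline\cT\subset K_s\}}\big(c\,\theta r^{1-d}\nu_K(\cA_s(K))-2L\big)^+
\]
is lower semicontinuous in $(s,K)$. Lemma \ref{local} now gives
\begin{equation}\label{Phi}
\int\Phi_s\dd\bm\leq C(\psi,\cT,B)\qquad\text{for all }s\in I\text{ and all large }\theta .
\end{equation}

\emph{Step 3: a null set.} Let $\cA(K)$ be the set of $x$ with $|x-z|<15r$ and $|f(x)-s_0|<2r$ that have a nearest point $p\in K$ with $|z-p|<f(x)-6r$. Put $\Lambda=\Lambda_0(1+1/s_0)$, and let
\[
\mathcal U=\big\{K:\ f_K<s_0-3r\text{ on }\overline\cT,\ \ \nu_K(\cA(K))\geq\Lambda r^d\big\}.
\]
This set does not depend on $\theta$. Each $x\in\cA(K)$ belongs to $\cA_s(K)$ for all $s$ in a subinterval of $I$ of length $h/2$. So, if $\Lambda_0=\Lambda_0(d)$ is large enough, every $K\in\mathcal U$ satisfies
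\[
\int_I\Phi_s(K)\dd s\geq h\theta r\Big(\frac{c\Lambda}2-\frac C{s_0}\Big)\geq h\theta r .
\]
Since $h\theta\to\infty$, (\ref{Phi}) and Markov's inequality show that $\mathcal U$ is $\bm$-null.

\emph{Step 4: covering the non-convex sets.} Restrict to rational $z,r,s_0$, and to sets $\cT$ that are finite unions of rational balls. This leaves countably many sets $\mathcal U$. We show that every non-convex $K$ belongs to one of them.

Take $y,s_1,J,E$ from Lemma \ref{kink}. Choose a small rational $r$ for which $r^{-d}\nu_K(E\cap B(y,r))$ is very large. Cover the unit sphere by finitely many closed caps of diameter $1/20$. For one of these caps, a proportion at least $c(d)$ of this mass is carried by points $x$ that have a nearest point $p\in J$ with $(x-p)/|x-p|$ in the cap.

Let $\bn$ be in that cap. Choose rational $z$ within $r/2$ of $y-10r\bn$, and rational $s_0$ within $r$ of $f(y)$. For the points $x$ above,
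\[
|z-p|\leq(f(x)-10r)+r+\tfrac r2+\tfrac r2=f(x)-8r .
\]
So they belong to $\cA(K)$, and $\nu_K(\cA(K))\geq\Lambda r^d$.

Moreover, $f<s_0-5r$ on $\overline B$, on the segment $[p,z]$, and on a path from $0$ to $p$. Also $0\notin\overline B$, because $f(z)>r$. Hence a suitable $\cT$ exists.

Thus $\bm$ is carried by convex sets, and Lemma \ref{convex} applies.\qed

\subsection{Proof of Theorem \ref{T3} (ii) when $\psi'(\infty)<\infty$}

Now $F(\theta)\leq\kappa\theta$ for some constant $\kappa$. Suppose that the support of $\bm$ contains a non-convex set $K^*$. Take $y,s_1,J$ from Lemma \ref{kink}, and put $s_0=f_{K^*}(y)$. Let $p\in J$ and $p'\neq p$ be nearest points to $y$. For small $\eps>0$ set
\begin{gather*}
\Omega=B(p,s_0+\eps)\cup B(p',s_0+\eps),\qquad z=y-2\eps(y-p)/s_0,\\
B=B(z,\eps/8),\qquad s=s_0-\eps,\qquad h=3\eps .
\end{gather*}
Let $\mathcal S$ be the $\eps/4$-neighbourhood of $[z,y]$. We claim that
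\begin{equation}\label{exit}
\E_x\tau_\Omega\geq c\,\eps\log(1/\eps),\qquad x\in\mathcal S,
\end{equation}
with $c$ independent of $\eps$.

Put $o=(p+p')/2$ and $b=(p-p')/2$. Then $b\cdot(y-o)=0$ and $|y-o|^2=s_0^2-|b|^2$. For $w\in\partial\Omega$ we have $|w-o|^2=(s_0+\eps)^2-|b|^2+2|b\cdot(w-y)|$. Optional stopping gives
\[
d\,\E_x\tau_\Omega\geq2\,\E_x|b\cdot(\xi_{\tau_\Omega}-y)|-C\eps .
\]
As $|b\cdot(\xi_t-y)|$ is a submartingale, the last expectation decreases when $\Omega$ is replaced by a subdomain.

If $y=o$, use $B(y,\sqrt{2s_0\eps})\subset\Omega$, which gives the lower bound $c\sqrt\eps$. If $y\neq o$, use $B(p,s_0+\eps)$. Its Poisson kernel from $x$ is at least $c\eps|w-x|^{-d}$, and $b$ is not parallel to $y-p$. So each dyadic range of $|w-y|$ between $C\eps$ and $c$ contributes at least $c\eps$. This proves (\ref{exit}).

For small $\eps$, choose $\cT$ as in Lemma \ref{local} with $f_{K^*}<s$ on $\overline\cT$. There is an open neighbourhood $\mathcal U$ of $K^*$ in which every $K$ satisfies
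\[
\overline\cT\subset K_s,\qquad\Omega\subset K_{s+h},\qquad f_K>s\ \text{ on }B(y,\eps/8).
\]
Since $\psi(\lambda)\geq\psi(1)\lambda$ for $\lambda\geq1$, comparison gives $V_{K_{s+h}}\theta(x)\leq1+\theta\,\E_xe^{-\psi(1)\tau_\Omega}$ for compact $K\in\mathcal U$ and $x\in\Omega$. The sets $\Omega$ are uniformly bounded, so the resolvent identity gives $1-\E_xe^{-\psi(1)\tau_\Omega}\geq c\,\E_x\tau_\Omega$. Hence
\[
\theta-V_{K_{s+h}}\theta\geq c\,\theta\eps\log(1/\eps)-1\quad\text{on }\mathcal S .
\]
The left side is non-negative everywhere, and $\theta-U(h,\theta)\leq L:=3\kappa\eps\theta$. From $\overline B$, the path leaves $K_s$ at a point of $\mathcal S$ before time $\eps^2$ with probability at least $c$. Therefore
\[
\min_{\overline B}H_K-L\geq c\,\theta\eps\log(1/\eps)-1-6\kappa\eps\theta .
\]
Fix $\eps$ so small that the right side tends to infinity with $\theta$. Since $\liminf_n\bm_n(\mathcal U)\geq\bm(\mathcal U)>0$, this contradicts Lemma \ref{local}. So $\bm$ is carried by convex sets, and Lemma \ref{convex} completes the proof.\qed

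\subsection{Proof of Corollary \ref{C4}}

If the inradii tend to infinity, Theorem \ref{T2} gives convergence of the one-dimensional distributions. Parts (iii) and (i) of Theorem \ref{T3} then give convergence of the finite-dimensional distributions. Conversely, convergence implies asymptotic flatness by (iii), and a convex set that is close to a half-space contains a large ball.

It remains to prove tightness, for general $\psi$. By (P3), $|V_{K_{s+h}}\theta-\theta|\leq Ch$ on $\partial K_s$ for $\theta\in\{1,2\}$, uniformly over convex $K$. Let $W_s=e^{-Z_s^K}$, and let $(\mathcal F_s)$ be the filtration of the exit measures. For small $h$, the Markov property gives
\[
\big|\bE[W_{s+h}^j\mid\mathcal F_s]-W_s^j\big|\leq Ch\quad(j=1,2),
\]
and so $\bE[(W_{s+h}-W_s)^2\mid\mathcal F_s]\leq Ch$. Thus $W_s+Cs$ is a submartingale that is continuous in probability, and $W$ has a c\`adl\`ag version. The second bound gives tightness, by \cite[Chapter 3, Theorem 8.6]{EK}.\qed

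\end{document}
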